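# Fluctuations of extreme particles in random sorting networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectories in a uniformly random sorting network on $n$ particles are known to be close to sine curves. We determine the fluctuations of the particle which starts in the first position. They are Gaussian, of order $\sqrt n$, and the limit process is a single normal random variable multiplied by $\sin \pi t$. More precisely, the particle follows an exact sine curve with an asymptotically Gaussian phase, up to an error of order at most $n^{3/7}\log n$. We also show that all permutation matrices of the network lie within distance $O(n^{3/7}\log n)$ of the Archimedean ellipses. Both errors are below the scale $\sqrt n$ which simulations suggest for the network as a whole. The proofs rest on an exact identity: the position of an extreme particle is the row in which a Schensted insertion into the Edelman–Greene tableau terminates.

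## 1. Teaser: two theorems about random sorting networks

We first state two results which can be understood without any reference to tableaux. Schensted insertion enters in Section 2.

### 1.1. Basic definitions

Let $n\ge 3$ and $N=\binom n2$. Place particles $1,\dots,n$ in positions $1,\dots,n$. A *swap at $p$* exchanges the occupants of positions $p$ and $p+1$. A *sorting network* is a sequence of swaps $(p_1,\dots,p_N)$ which reverses the order of the particles. We choose one uniformly at random and write $\sigma_k(i)$ for the position of particle $i$ after $k$ swaps.

We shall use the sine curve of full amplitude and its inverse,
$$\Phi(t)=\frac n2\,(1-\cos\pi t)\quad(t\in\mathbb R),\qquad A(x)=\frac1\pi\arccos\Big(1-\frac{2x}n\Big)\quad(0\le x\le n).$$
The notation $Y_n=O_P(a_n)$ means that the sequence $Y_n/a_n$ is tight.

### 1.2. Context and motivations

#### 1.2.1. Sine curves and ellipses

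Angel, Holroyd, Romik and Virág [2] conjectured that all trajectories are close to sine curves, and that the permutation matrix of $\sigma_{\lfloor tN\rfloor}$ approaches a measure supported on an ellipse. Their simulations suggested that the largest deviation from the sine curves is of order $n^\alpha$ with $\alpha\approx\frac12$.

Dauvergne and Virág [6] obtained a sharp bound on the speed of limiting trajectories. They deduced that the limiting permutation matrices are supported in the ellipses, and that limiting trajectories which start near the boundary are close to sine curves. Dauvergne [5] then proved the conjectures of [2]. These theorems are laws of large numbers, with errors $o(n)$.

Distributional limits are known on short time scales, both in the bulk [1, 10] and for swaps near the boundary [11]. We are not aware of an earlier limit theorem for the fluctuations of a trajectory over macroscopic times.

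#### 1.2.2. Schensted insertion into random tableaux

Romik and Śniady [18] showed that the position of the box created by inserting a number $z$ into a large Plancherel tableau is asymptotically deterministic. Marciniak and Śniady [15] proved a central limit theorem for this position in tableaux of a prescribed shape. For the staircase shape [15, Section 4.4.1], the limiting position is proportional to $-\cos\pi z$ and the standard deviation is proportional to $\sin\pi z$.

The same cosine is the limiting trajectory of particle $1$. We will see that the two objects coincide already for finite $n$.

### 1.3. The main problem

**Problem 1.1.** Describe the random function $t\mapsto\sigma_{\lfloor tN\rfloor}(1)-\Phi(t)$ as $n\to\infty$.

Particle $1$ makes $n-1$ jumps and its endpoints are fixed, so one might expect a process resembling a Brownian bridge. Instead, the particle acquires a random delay at the very beginning and keeps it until the very end.

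### 1.4. The first main result: a sine curve with a Gaussian phase

**Theorem 1.2.** *Let $k_*$ be the step at which particle $1$ leaves position $\lfloor n/2\rfloor$, and let $\zeta_n=\frac{k_*}N-\frac12$. Then $2\sqrt n\,\zeta_n$ converges in distribution to a standard normal variable $Z$, and*
$$\max_{0\le k\le N}\Big|\sigma_k(1)-\Phi\Big(\frac kN-\zeta_n\Big)\Big|=O_P\big(n^{3/7}\log n\big).$$
*In particular, in the Skorokhod space $D[0,1]$,*
$$\Big(\frac{\sigma_{\lfloor tN\rfloor}(1)-\Phi(t)}{\sqrt n}\Big)_{0\le t\le1}\ \xrightarrow[n\to\infty]{\mathcal D}\ \Big(\frac\pi4\,Z\sin\pi t\Big)_{0\le t\le 1}.$$

### 1.5. The second main result: rigidity of the ellipses

For $0\le t\le1$ let $\mathcal E_t$ be the set of $(x,y)\in[0,n]^2$ for which $\bar x=\frac{2x}n-1$ and $\bar y=\frac{2y}n-1$ satisfy
$$\bar x^2+\bar y^2-2\bar x\bar y\cos\pi t\le\sin^2\pi t .$$
These are the ellipses of [2].

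**Theorem 1.3.** *For every $m>0$ there is a constant $C$ such that, with probability at least $1-n^{-m}$, the following hold for all particles $i$ and all $0\le j,k\le N$.*

*(a) The point $(\sigma_j(i),\sigma_k(i))$ lies within distance $Cn^{3/7}\log n$ of $\mathcal E_{|k-j|/N}$.*

*(b) If $\sigma_j(i)=r$, then $\big|\sigma_k(i)-\Phi\big(\frac{k-j}N\big)\big|\le C\sqrt n\,(\sqrt r+\log n)$.*

Part (b) gives the upper bound $n^{1/2+o(1)}$ suggested in [2], simultaneously for all particles which come within distance $n^{o(1)}$ of the boundary.

**Remark 1.4.** We do not determine the fluctuations of particles which stay away from the boundary. Nor do we claim that the exponent $\frac37$ is optimal.

## 2. Main results and structure of the paper

### 2.1. Poissonized sorting networks

Let $t_1<\dots<t_N$ be the order statistics of $N$ independent uniform points of $(0,1)$, independent of the network. Extend both sequences to $k\in\mathbb Z$ by
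$$t_{k+N}=t_k+1,\qquad p_{k+N}=n-p_k,$$
and perform the swap at $p_k$ at time $t_k$. Let $X_t(i)$ be the right-continuous position of particle $i$, with $X_0(i)=i$.

The map $(p_1,\dots,p_N)\mapsto(p_2,\dots,p_N,n-p_1)$ is a bijection of the set of sorting networks [2]. Hence any $N$ consecutive terms of $(p_k)$ form a uniformly random sorting network, and
$$X_{t+1}(i)=n+1-X_t(i).\tag{2.1}$$
Modulo $1$ the swap times are independent uniform points of a circle. Therefore the law of the set $\{(t_k,p_k)\}$ is invariant under translations of time.

### 2.2. Schensted insertion traces a particle

Let $\delta=(n-1,n-2,\dots,1)$ be the staircase diagram, drawn with its first row at the bottom. All our tableaux have distinct real entries.

For a tableau $T$ of shape $\delta$, let $r(T)$ be the row of its largest entry. The *promotion* $\partial T$ is obtained as follows. Erase the largest entry. Repeatedly move into the hole the larger of its left and lower neighbors, until the hole reaches the first box. Fill that box with a new smallest entry.

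Edelman and Greene [7, Theorem 5.4] proved that
$$T\mapsto\big(r(\partial^{N-1}T),\dots,r(\partial T),r(T)\big)$$
is a bijection from standard tableaux of shape $\delta$ to sorting networks. See also [2, Section 4], where columns are used instead of rows; this replaces each $p$ by $n-p$.

For $s\in\mathbb R$, the swaps performed during $(s-1,s]$ form a sorting network. Take the corresponding standard tableau and replace its entries by the times of these swaps, preserving the order. Call the result $T_s$. A sorting network is determined by its last $N-1$ swaps, so
$$r(T_{t_k})=p_k,\qquad T_{t_k-}=\partial T_{t_k},\tag{2.2}$$
where the new smallest entry is $t_k-1$.

After subtracting $s-1$ from all entries, $T_s$ becomes a *uniformly random Poissonized tableau* of shape $\delta$. This means a uniform point of the polytope of tableaux of shape $\delta$ with entries in $[0,1]$.

We write $T\leftarrow z$ for Schensted row insertion.

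**Theorem 2.1.** *Suppose that $z$ is not a swap time, and let $i$ be the particle in position $1$ at time $z$. Then for every $s\in[z,z+1]$ the new box of $T_s\leftarrow z$ lies in row $X_s(i)$.*

This deterministic statement is close in spirit to the invariance of the Edelman–Greene tableau under Little bumps, proved by Hamaker and Young [13]. We give a direct proof in Section 4.

Theorem 2.1 and the central limit theorem of [15] already give the one-dimensional marginals of the limit process in Theorem 1.2. They say nothing about the joint law at two times, because the two tableaux involved differ by order $n^2$ promotions. The next theorem overcomes this obstacle.

### 2.3. The main theorem: a speed limit

Put
$$d(x)=\max\{1,\min(x,n-x)\},\qquad \varepsilon(d)=n^{-1/2}d^{-1/14}.$$

**Theorem 2.2.** *For every $m>0$ there is a constant $C$ such that the following holds with probability at least $1-n^{-m}$. Whenever a particle is in position $y$ at time $s$ and in position $x$ at time $t\geq s$,*
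$$|A(x)-A(y)|\le t-s+C\,\varepsilon(d)\log n,\qquad\text{where } d=\min\{d(x),d(y)\}.$$

Away from the boundary the error is $n^{-4/7}\log n$, which is smaller than the Gaussian scale $n^{-1/2}$. So particle $1$ can never make up a delay on the Gaussian scale. Its mean delay is negligible everywhere, so it cannot fall further behind either. This is how Theorem 1.2 will follow.

### 2.4. Proof strategy

We insert a whole increasing sequence $R$ into $T_s$. As $s$ grows, the new boxes move like a system of tracers which cannot be overtaken. An exceptionally fast particle would therefore force the tracers ahead of it to be fast as well.

If $R$ is a Poisson sample, the law of the tracers at any single time is explicit. However, the Poisson noise is too large for a direct comparison of two times. We remove it by writing the number of tracers in the first $x$ rows as a maximum of the Poisson counting function minus a *deficit function*, which depends only on the tableau. It remains to show that the deficit function is sufficiently concentrated.

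The concentration argument adapts a method from stationary last-passage percolation. It is modelled on the use by Emrah, Janjigian and Seppäläinen [8] of a generating function identity of Rains [17]; see also the earlier work of Cator and Groeneboom [4]. In our setting the analogous identity holds up to a factor $n^2$, which is enough.

### 2.5. Content of the paper

Section 3 collects standard facts. Section 4 describes the motion of the tracers and proves Theorem 2.1. Section 5 introduces the deficit function and bounds it in terms of the insertion threshold of [15, 16]. Section 6 gives precise asymptotics of that threshold. Theorems 2.2, 1.2 and 1.3 are proved in Section 7.

## 3. Preliminaries: words and the transition measure

### 3.1. Words

Let $P(w)$ be the insertion tableau of a word $w$ with distinct letters. If $w$ is the reading word of $T$ and $R$ is a word, then $T\leftarrow R=P(wR)$. The *content* of a box is its column number minus its row number. A *horizontal strip* is a skew diagram with at most one box in each column.

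We use the following facts; see [9, Chapters 1–3 and Appendix A] and [12].

* **(W1)** The row of the new box of $T\leftarrow z$ is a weakly decreasing function of $z$. If $z$ and then $z'$ are inserted, then $z<z'$ holds if and only if the second new box has the larger content. In that case it lies strictly to the right of the first one and weakly below it. In particular, an increasing word adds a horizontal strip.
* **(W2)** Deleting the largest letter of $w$ deletes it from $P(w)$. A jeu de taquin slide does not change the insertion tableau of the reading word. Adding a letter at the beginning of $w$ changes $P(w)$ by column insertion.
* **(W3)** (Greene's theorem.) The total length of the first $x$ rows of $P(w)$ is the largest size of a union of $x$ disjoint increasing subsequences of $w$. Consequently $P(w^*)$ and $P(w)$ have the same shape, where $w^*$ is obtained by reversing $w$ and negating its letters.

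### 3.2. Transition measure and Plancherel growth

Let $\psi(\lambda)=f^\lambda/|\lambda|!$, where $f^\lambda$ counts standard tableaux of shape $\lambda$. If $\lambda$ has at most $n$ rows, then
$$\psi(\lambda)=\frac{\prod_{1\le i<j\le n}(l_i-l_j)}{\prod_{i=1}^n l_i!},\qquad l_i=\lambda_i+n-i.\tag{3.1}$$

Write $\lambda+v$ for $\lambda$ with a box of content $v$ added. Kerov's *transition measure* is $\mu_\lambda(v)=\psi(\lambda+v)/\psi(\lambda)$. By [14], its Cauchy transform is
$$G_\lambda(z)=\sum_v\frac{\mu_\lambda(v)}{z-v}=\frac{\prod_{v'}(z-v')}{\prod_v(z-v)},$$
where $v$ and $v'$ run over the contents of the addable and the removable boxes, respectively. It follows that
$$G_{\lambda+v}(z)=G_\lambda(z)\,q(z-v),\qquad q(z)=\frac{z^2}{z^2-1}.\tag{3.2}$$

A uniformly random Poissonized tableau $T$ of shape $\delta$ has the law of the insertion tableau of $N$ independent uniform letters, conditioned on its shape. Insert further independent uniform letters $z_1,z_2,\dots$. The shapes then follow the Plancherel growth process, the Markov chain with transition probabilities $\mu_\lambda$. By (W1), for every horizontal strip $\nu/\delta$ with $k$ boxes,
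$$\mathbb P\big(z_1<\dots<z_k\text{ and }T\leftarrow z_1\cdots z_k\text{ has shape }\nu\big)=W(\nu):=\frac{\psi(\nu)}{\psi(\delta)}.\tag{3.3}$$

### 3.3. Elementary estimates

From now on, $C$ and the constants in $O(\cdot)$ depend at most on the exponent $m$ and may change from line to line.

For $1\le x\le n$, the numbers $d(x)$ and $d(x-1)=d(n+1-x)$ differ by a factor of at most $2$, and
$$A(x)-A(x-1)\le\frac C{\sqrt{n\,d(x)}},\qquad A(n+1-x)=1-A(x-1).\tag{3.4}$$
Since $\Phi'(A(x))=\pi\sqrt{x(n-x)}$ and $|\Phi''|\le\pi^2n/2$, we also have
$$|\Phi(A(x)+h)-x|\le C\big(\sqrt{n\,d(x)}\,|h|+nh^2\big).\tag{3.5}$$

## 4. The first tool: insertion into a moving tableau

For an increasing word $R$, let $B_x(T;R)$ be the number of new boxes of $T\leftarrow R$ in rows $1,\dots,x$. The letters of $R$ are always assumed to differ from the swap times.

### 4.1. The effect of one swap

**Lemma 4.1.** *Let $T'=T_{t_k-}$, $T=T_{t_k}$ and $p=p_k$. Let $R$ be an increasing word with letters in $(t_k-1,t_k)$. Then $T'\leftarrow R$ has no new box in row $p+1$, and one of the following holds.*

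*(a) The tableaux $T'\leftarrow R$ and $T\leftarrow R$ have the same shape, with no new box in row $p$.*

*(b) The shape of $T\leftarrow R$ arises from that of $T'\leftarrow R$ by moving one new box from one of the rows $1,\dots,p$ to row $p+1$. If $R$ is a single letter, the box is moved from row $p$.*

*Proof.* By (2.2), the largest entry of $T$ occupies the box $c$ in row $p$ and column $n-p$. Let $T^\circ$ be $T$ without this entry. Let $\lambda$ be the shape of $T^\circ$ and $\tilde\lambda$ the shape of $T^\circ\leftarrow R$. Rows $p$ and $p+1$ of $\lambda$ have equal length, so the horizontal strip $\tilde\lambda/\lambda$ has no box in row $p+1$.

*The shape of $T\leftarrow R$.* By (W2), the entries other than the largest one fill $\tilde\lambda$. The largest entry is bumped exactly when the remaining entries grow into its box. If $c\notin\tilde\lambda$, it stays in $c$. Otherwise it is bumped to row $p+1$, and it remains there.

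*The shape of $T'\leftarrow R$.* Let $w$ be the reading word of $T'$, and let $w^\circ$ be $w$ without its smallest letter. By (2.2), $w^\circ$ is the reading word of a skew tableau obtained from $T^\circ$ by one slide. Hence $P(w^\circ)=T^\circ$.

By (W3), the required shape is that of $P(R^*w^*)$, which arises from $P(w^*)$ by column insertions. The tableaux $P(w^*)$ and $P((w^\circ)^*)$ have shapes $\delta$ and $\lambda$, so the largest entry of $P(w^*)$ occupies $c$. The other entries of $P(R^*w^*)$ form $P(R^*(w^\circ)^*)$, which has shape $\tilde\lambda$.

If $c\notin\tilde\lambda$, the largest entry stays in $c$, and we are in case (a).

If $c\in\tilde\lambda$, then $\tilde\lambda\supseteq\delta$ and the largest entry is bumped at least once, each time to the next column. It ends in a new box in a column beyond $n-p$. The new boxes form a horizontal strip over $\delta$, so this box lies in one of the rows $1,\dots,p$. If $R$ is a single letter, the column is $n-p+1$ and the row is $p$. This is case (b). ∎

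*Proof of Theorem 2.1.* The number $z$ exceeds all entries of $T_z$, so for $s=z$ the new box is in row $1$. Lemma 4.1 applies at every swap time in $(z,z+1)$. At a swap at $p$, the row of the new box either differs from $p$ and $p+1$ and stays unchanged, or changes from $p$ to $p+1$. In both cases it moves as a particle does. ∎

### 4.2. Tracers cannot be overtaken

For $y<x$, we say that $(s,t]$ *contains a run from $y$ to $x$* if swaps at $y,y+1,\dots,x-1$ occur during $(s,t]$ in this order, possibly with other swaps in between. A particle which travels from $y$ to $x$ produces such a run: consider its first visits to $y+1,\dots,x$.

**Corollary 4.2.** *Suppose that $(s,t]$ contains a run from $y$ to $x$. Then for every increasing word $R$ with letters in $(t-1,s)$,*
$$B_x(T_t;R)\le B_y(T_s;R).$$

*Proof.* In the situation of Lemma 4.1 we have $B_{p+1}(T;R)=B_p(T';R)$, and $B_j(T;R)\le B_j(T';R)$ for all $j$. Use the equality at the swaps of the run and the inequality at all other swaps. ∎

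### 4.3. Exit times and thresholds

During $[0,1]$ particle $1$ moves only upwards. For $1\le x\le n-1$ let $H_x$ be the time at which it leaves position $x$, and put
$$\Lambda_x(\eta)=\log\mathbb E\,e^{\eta H_x}.$$
This function is increasing and convex.

Let $T$ be a uniformly random Poissonized tableau of shape $\delta$. Let $F_x$ be the infimum of those $z$ for which the new box of $T\leftarrow z$ lies in rows $1,\dots,x$. This is the threshold $F_T(n-2x)$ of [15, 16].

Theorem 2.1 with $z=0$ gives $\mathbb P(H_x>t)=\mathbb P(F_x<1-t)$ for almost every $t\in(0,1)$. Thus $H_x$ has the same law as $1-F_x$. By (W1) and (3.3),
$$\frac{\mathbb E H_x^k}{k!}=\mathbb P(F_x<z_1<\dots<z_k)=\sum_\nu W(\nu),\tag{4.1}$$
where $\nu/\delta$ runs over the horizontal strips with $k$ boxes contained in rows $1,\dots,x$. This way of computing the moments of the threshold comes from [16].

## 5. The second tool: the deficit function

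### 5.1. Definition and monotonicity

Let $w$ be the reading word of a tableau $T$ of shape $\delta$. Let $\Gamma_x(T;z)$ be the largest size of a union of $x$ disjoint increasing subsequences of $w$, the first of which uses only letters $\le z$. Empty subsequences are allowed. The *deficit* is
$$D_x(T;z)=\Gamma_x(T;\infty)-\Gamma_x(T;z)\in[0,N].$$
It is a weakly decreasing, right-continuous function of $z$, and it can jump only at entries of $T$.

**Lemma 5.1.** *For every increasing word $R$,*
$$B_x(T;R)=\max_z\big[\#\{r\in R:r>z\}-D_x(T;z)\big].$$

*Proof.* By (W3), $\Gamma_x(T;\infty)+B_x(T;R)$ is the largest size of a union of $x$ disjoint increasing subsequences of $wR$. Appending all letters of $R$ larger than $z$ to the first subsequence gives the inequality $\ge$.

Conversely, take an optimal family in $wR$. If it avoids $R$, choose $z$ large. Otherwise let $r$ be the smallest letter of $R$ which it uses, and regard the subsequence containing $r$ as the first one. Choose $z$ slightly below $r$. The family then has at most $\Gamma_x(T;z)$ letters in $w$, and all its letters in $R$ exceed $z$. ∎

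It is convenient to measure letters by their age. For $0\le a\le1$ put
$$D^s_x(a)=D_x(T_s;s-a).$$
This is a weakly increasing function of $a$, and its law does not depend on $s$. If the letters of $R$ lie in $(s-1,s)$ and $\Pi(a)=\#\{r\in R:r>s-a\}$, then Lemma 5.1 reads
$$B_x(T_s;R)=\max_{0\le a\le1}\big[\Pi(a)-D_x^s(a)\big].\tag{5.1}$$

**Lemma 5.2.** *Suppose that $\tau=t-s<1$ and that $(s,t]$ contains a run from $y$ to $x$. Then $D^t_x(a)\ge D^s_y(a-\tau)$ for all $\tau<a\le1$.*

*Proof.* Put $z=t-a\in[t-1,s)$. Let $R$ consist of $N$ letters from an interval $(z,z')\subset(t-1,s)$ which contains no swap time. By Lemma 5.1,
$$B_x(T_t;R)=N-D_x(T_t;z),\qquad B_y(T_s;R)=N-D_y(T_s;z).$$
Now apply Corollary 4.2. ∎

### 5.2. Inserting a Poisson sample

**Proposition 5.3.** *Let $\alpha,\beta>0$ and $1\le x\le n-1$. Let $R$ be a Poisson sample of intensity $\beta$ on $(s-1,s)$, independent of the network and arranged increasingly. Then*
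$$\mathbb E\Big[(\alpha/\beta)^{B_x(T_s;R)}\Big]\le n^2\,e^{\Lambda_x(\alpha)-\Lambda_x(\beta)}.$$

*Proof.* A horizontal strip $\nu/\delta$ is specified by the numbers $m_i$ of its boxes in rows $i=1,\dots,n$. Here $m_1\ge0$ and $m_2,\dots,m_n\in\{0,1\}$ are arbitrary. Put
$$\mathcal Z(\alpha,\beta)=\sum_\nu W(\nu)\,\alpha^{m_1+\dots+m_x}\beta^{m_{x+1}+\dots+m_n}.$$
By (3.3), the tableau $T_s\leftarrow R$ has shape $\nu$ with probability $e^{-\beta}\beta^{|\nu/\delta|}W(\nu)$. So $\mathcal Z(\beta,\beta)=e^\beta$, and the expectation to be bounded equals $e^{-\beta}\mathcal Z(\alpha,\beta)$. By (4.1), $\mathcal Z(\alpha,0)=e^{\Lambda_x(\alpha)}$.

Let $\nu'/\delta$ and $\nu''/\delta$ be the parts of $\nu/\delta$ in rows $\le x$ and in rows $>x$. Formula (3.1) with $l_i=2(n-i)+m_i$ gives
$$\frac{W(\nu)}{W(\nu')W(\nu'')}=\prod_{i\le x<j}\Big(1+\frac{m_im_j}{(2(j-i)+m_i)(2(j-i)-m_j)}\Big).$$
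Every factor is at least $1$. The factors with $i=1$ have product at most $\prod_{k<n}\big(1+\frac1{2k-1}\big)\le n$. Among the other factors, at most $k$ have $j-i=k$, and each of these is at most $1+\frac1{4k^2-1}$. Their product is at most $\exp\big(\sum_{k<n}\frac1{3k}\big)\le n$. Therefore
$$\mathcal Z(\alpha,0)\,\mathcal Z(0,\beta)\le \mathcal Z(\alpha,\beta)\le n^2\,\mathcal Z(\alpha,0)\,\mathcal Z(0,\beta).$$
The first inequality, used with $\alpha=\beta$, gives $\mathcal Z(0,\beta)\le e^{\beta-\Lambda_x(\beta)}$. Substitute this into the second one. ∎

### 5.3. Two tail bounds

Fix $\eta,\theta>0$ with $\eta e^{3\theta}\le n$. Put $\eta_j=\eta e^{j\theta}$ for $j=0,1,2,3$, and
$$b_j=\eta_j-\eta_{j-1},\qquad\Delta_j(x)=\Lambda_x(\eta_j)-\Lambda_x(\eta_{j-1})\qquad(j=1,2,3).$$
Define $\gamma\in(0,1)$ by $\gamma b_1+(1-\gamma)b_3=b_2$.

**Lemma 5.4 (The deficit is not too small).** *For $L>0$ and $j\in\{1,2,3\}$,*
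$$\mathbb P\big(\theta D^s_x(a)<b_ja-\Delta_j(x)-L\ \text{ for some }a\in[0,1]\big)\le6n^3e^{-L}.$$

*Proof.* Use Proposition 5.3 with $\beta=\eta_{j-1}$ and $\alpha=\eta_j$. By (5.1), $B_x\ge\Pi(a)-D^s_x(a)$ for each fixed $a$. The two terms on the right are independent, and $\mathbb Ee^{\theta\Pi(a)}=e^{b_ja}$. Hence
$$\mathbb E\,e^{-\theta D_x^s(a)}\le n^2e^{\Delta_j(x)-b_ja}.$$
Apply Markov's inequality at the points $a=0,\frac1n,\dots,1$, with $L-1$ in place of $L$. The remaining values of $a$ are covered because $D_x^s$ is weakly increasing and $b_j\le n$. ∎

**Lemma 5.5 (The deficit is not too large).** *Let $c_1\le c_3$ be real numbers and let $c=\gamma c_1+(1-\gamma)c_3$. Then*
$$\mathbb P\big(\theta D^s_x(a)\ge\max\{b_1a-c_1,\ b_3a-c_3\}\ \text{ for all }a\in[0,1]\big)\le4n^2e^{c-\Delta_2(x)}.$$

*Proof.* Call the event $E$. The two lines meet at a point $a_0\ge0$, where their common value is $b_2a_0-c$.

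Let $\Pi$ be a Poisson process of intensity $\eta_2$ on $[0,\infty)$, independent of the network. Its restriction to $[0,1]$ defines a word $R$ as in (5.1). Put
$$S_-=\sup_{0\le a\le a_0}\big[b_1(a_0-a)-\theta(\Pi(a_0)-\Pi(a))\big],$$
$$S_+=\sup_{a\ge a_0}\big[\theta(\Pi(a)-\Pi(a_0))-b_3(a-a_0)\big].$$
Both are nonnegative. On $E$, formula (5.1) yields
$$\theta B_x\le c+\theta\Pi(a_0)-b_2a_0+S_-+S_+ .$$
The event $E$ is independent of $\Pi$. Thus Proposition 5.3 with $\beta=\eta_2$ and $\alpha=\eta_1$ gives
$$n^2e^{-\Delta_2(x)}\ \ge\ \mathbb E\,e^{-\theta B_x}\ \ge\ \mathbb P(E)\,e^{-c}\ \widetilde{\mathbb E}\,e^{-S_--S_+},$$
where $\widetilde{\mathbb P}$ is the probability measure with density $e^{b_2a_0-\theta\Pi(a_0)}$.

Under $\widetilde{\mathbb P}$ the process $\Pi$ is Poisson, with intensity $\eta_1$ on $[0,a_0]$ and $\eta_2$ afterwards. In particular $S_-$ and $S_+$ are independent. We have $b_1=\eta_1(1-e^{-\theta})$ and $b_3=\eta_2(e^\theta-1)$. So the exponentials of the brackets defining $S_-$ and $S_+$ are martingales in the variable $|a-a_0|$, started from $1$.

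Doob's inequality gives $\widetilde{\mathbb P}(S_\pm>r)\le e^{-r}$. Hence $\widetilde{\mathbb E}e^{-S_\pm}\ge\frac12$, and the claim follows. ∎

## 6. Fine asymptotics of the threshold

In this section $1\le x\le n-1$ and $d=d(x)$. Let $\kappa_k$ be the cumulants of $H_x$.

**Proposition 6.1.** *We have*
$$\kappa_1=A(x)+O\Big(\frac1{\sqrt{nd}}\Big),\qquad\kappa_2=\frac1{4n}+O\Big(\frac{\log n}{nd}\Big),\qquad|\kappa_k|\le(k-1)!\,\frac{C^k\,d}{(nd)^{k/2}}\quad(k\ge3).$$
*Consequently there is an absolute constant $c_0\in(0,1]$ such that, for $0\le\eta\le c_0\sqrt{nd}$,*
$$\Lambda_x'(\eta)=A(x)+\frac\eta{4n}+O\Big(\frac1{\sqrt{nd}}+\frac{\eta\log n}{nd}+\frac{\eta^2}{n^{3/2}d^{1/2}}\Big).\tag{6.1}$$

It is essential that the leading term of $\kappa_2$ does not depend on $x$. This is the fact, found in [15], that the interaction energy of the arcsine law is constant on its support.

For $d$ comparable to $n$, the cumulant bounds of [16] would suffice, at the cost of extra logarithms. We need estimates which are uniform up to the boundary, so we derive a different formula. It uses contour integrals of a type familiar from Macdonald processes [3].

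### 6.1. Cumulants as traces

Put $g(\omega)=G_\delta(n-2x+\mathrm i\omega)$ for $\omega\in\mathbb R$. Let $\mathcal K$ be the operator on $L^2(\mathbb R)$ of convolution with $\frac1{2\pi(1+\mathrm i\omega)}$. It is a Fourier multiplier whose symbol equals $e^{-|\xi|}$ on one half-line and vanishes on the other.

We identify a function $f$ with the operator of multiplication by $f$. The Kato–Seiler–Simon inequality [19, Theorem 4.1] bounds the Schatten norms:
$$\|f\mathcal K\|_{S_k}^k\le\frac1{2\pi k}\int|f|^k\qquad(k\ge2).\tag{6.2}$$

**Lemma 6.2.** *For $k\ge2$ we have $\kappa_k=-(k-1)!\,\operatorname{Tr}\big[(g\mathcal K)^k\big]$.*

*Proof.* Let $\rho(z)=M/(M+z)$ with $M\ge2n$. For a diagram $\lambda$ and a real $u>-n$ which is not a pole of $G_\lambda$, put
$$J_k(\lambda,u)=\frac1{k!}\int\cdots\int\prod_{i<j}q(z_i-z_j)\prod_{i=1}^k\rho(z_i)G_\lambda(z_i)\frac{dz_i}{2\pi\mathrm i},$$
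with $J_0=1$. Each variable runs downwards along the line $\operatorname{Re}z=u$.

We have $\rho G_\lambda=O(|z|^{-2})$ at infinity, and $q$ is analytic and bounded for $|\operatorname{Re}z|\le\frac12$. Therefore $J_k(\lambda,u)$ is constant in $u$ between the poles of $G_\lambda$, and it tends to $0$ as $u\to+\infty$ for $k\ge 1$.

Let $v$ be a pole, and move the lines from $v-\frac14$ to $v+\frac14$. After a residue is taken in one variable, (3.2) replaces $G_\lambda$ in all other variables by $G_{\lambda+v}$, which is regular at $v$. So at most one variable contributes a residue, and
$$J_k(\lambda,v-\tfrac14)-J_k(\lambda,v+\tfrac14)=\rho(v)\,\mu_\lambda(v)\,J_{k-1}(\lambda+v,v+\tfrac14).$$
Sum over the poles $v>u$ and use induction on $k$. This gives
$$J_k(\lambda,u)=\mathbb E\big[\rho(v_1)\cdots\rho(v_k);\ u<v_1<\dots<v_k\big],$$
where $v_1,v_2,\dots$ are the contents added by the Plancherel growth process started from $\lambda$. By (4.1), $J_k(\delta,n-2x)\to\mathbb EH_x^k/k!$ as $M\to\infty$.

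Cauchy's determinant formula gives
$$\prod_{i<j}q(z_i-z_j)=\det\Big[\frac1{1+z_i-z_j}\Big]_{i,j=1}^k .$$
Expand the determinant and decompose the permutations into cycles. With our orientation, $\frac{dz}{2\pi\mathrm i}$ becomes $-\frac{d\omega}{2\pi}$. The exponential formula then shows that for $k\ge2$ the coefficient of $\eta^k$ in the formal series $\log\sum_lJ_l(\delta,n-2x)\eta^l$ equals $-\frac1k\operatorname{Tr}[(\rho g\mathcal K)^k]$.

As $M\to\infty$ we have $\rho g\to g$ in $L^2$. By (6.2), $\rho g\mathcal K\to g\mathcal K$ in the Hilbert–Schmidt norm, so these traces converge. ∎

### 6.2. Proof of Proposition 6.1

*The Cauchy transform.* The addable boxes of $\delta$ have contents $n+1-2i$ for $1\le i\le n$. The removable boxes have contents $n-2p$ for $1\le p<n$. Put
$$a_-=x-\frac{\mathrm i\omega}2,\qquad a_+=n-x+\frac{\mathrm i\omega}2 .$$
By the reflection formula for the Gamma function,
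$$g(\omega)=\frac12\,\frac{\prod_{p=1}^{n-1}(p-a_-)}{\prod_{i=1}^n(i-\frac12-a_-)}=-\frac{\mathrm i}2\tanh\frac{\pi\omega}2\cdot\frac{\Gamma(a_-)\,\Gamma(a_+)}{\Gamma(a_-+\frac12)\,\Gamma(a_++\frac12)}.$$
The Cauchy transform of the arcsine law on $[-n,n]$ is $(z^2-n^2)^{-1/2}$. On the same vertical line it equals
$$g_0(\omega)=-\frac{\mathrm i}2\operatorname{sgn}(\omega)\,a_-^{-1/2}a_+^{-1/2}.$$

Stirling's formula gives $\Gamma(a)/\Gamma(a+\frac12)=a^{-1/2}(1+O(1/|a|))$ for $\operatorname{Re}a\ge1$. Thus
$$|g|+|g_0|\le\frac C{\sqrt{(d+|\omega|)(n+|\omega|)}},\qquad|g-g_0|\le C|g_0|\Big(e^{-|\omega|}+\frac1{d+|\omega|}\Big).\tag{6.3}$$
Moreover $|g_0'|\le C|g_0|/(d+|\omega|)$ for $\omega\ne0$. It follows that $\|g\|_\infty$, $\|g_0\|_\infty$, $\|g-g_0\|_1$ and the total variation of $g_0$ are all $O((nd)^{-1/2})$. Also $\|g_0\|_2\le C$.

*The mean.* Let $\mu$ be a probability measure with Cauchy transform $G$ and with no atom at $u$. By Fubini's theorem,
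$$\mu((u,\infty))=\frac12-\frac1{2\pi}\int\operatorname{Re}G(u+\mathrm i\omega)\,d\omega .$$
Take $u=n-2x$. For $\mu_\delta$ the left-hand side is $\kappa_1$, by (4.1). For the arcsine law it is $A(x)$. Hence $|\kappa_1-A(x)|\le\|g-g_0\|_1$.

*The variance.* Lemma 6.2 gives
$$\kappa_2=-\frac1{4\pi^2}\iint\frac{g(\omega)g(\omega')}{1+(\omega-\omega')^2}\,d\omega\,d\omega'.$$
Replacing $g$ by $g_0$ causes an error of at most $C\|g-g_0\|_1\|g+g_0\|_\infty\le C/(nd)$. After this replacement the right-hand side equals
$$-\frac1{4\pi}\int g_0^2+\frac1{8\pi^2}\int\frac{\varphi(h)}{1+h^2}\,dh,\qquad\varphi(h)=\int\big(g_0(\omega+h)-g_0(\omega)\big)^2d\omega .$$
The bounds on the supremum, the total variation and the $L^2$ norm of $g_0$ give $|\varphi(h)|\le C\min\{|h|/(nd),1\}$. So the second term is $O(\log n/(nd))$. The first term is
$$\frac1{16\pi}\int\frac{d\omega}{a_-a_+}=\frac1{16\pi n}\int\Big(\frac1{a_-}+\frac1{a_+}\Big)d\omega=\frac1{4n}.$$

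*Higher cumulants.* For $k\ge3$, (6.3) gives $\int|g|^k\le C^kd\,(nd)^{-k/2}$. Combine this with Lemma 6.2 and (6.2).

These bounds show that, for a small enough $c_0$, the series $\sum_k\kappa_k\eta^k/k!$ converges in the disc $|\eta|\le 2c_0\sqrt{nd}$. Its exponential has the same Taylor series as the entire function $\mathbb Ee^{\eta H_x}$, so for real $\eta$ its sum is $\Lambda_x(\eta)$. Termwise differentiation gives (6.1). ∎

## 7. Proofs of the main results

### 7.1. Fast runs are unlikely

**Proposition 7.1.** *For every $m>0$ there is a constant $K$ with the following property. Let $1\le y<x\le n-1$ and $d=\min\{d(x),d(y)\}$. Let $s<t$ satisfy*
$$t-s\le A(x)-A(y)-K\varepsilon(d)\log n .$$
*Then $(s,t]$ contains a run from $y$ to $x$ with probability at most $n^{-m}$.*

*Proof.* Write $\tau=t-s<1$ and $\varepsilon=\varepsilon(d)$. We use the notation of Section 5.3 with
$$\theta=d^{-1/7},\qquad\eta=c_0e^{-3}\,n^{1/2}d^{3/14}.$$
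Then $\eta_3\le c_0\sqrt{nd}\le n$. Define $L$ by $12n^3e^{-L}=\frac12n^{-m}$, so that $L=O(\log n)$.

*Comparison of the deficits.* By Lemma 5.4, outside an event of probability at most $\frac12n^{-m}$ we have
$$\theta D^s_y(a)\ge b_ja-\Delta_j(y)-L\qquad\text{for all }a\in[0,1]\text{ and }j=1,3 .$$
Suppose that this holds and that the run exists. Lemma 5.2 then gives
$$\theta D^t_x(a)\ge b_ja-c_j,\qquad c_j=b_j\tau+\Delta_j(y)+L,$$
for $\tau<a\le1$. For $a\le\tau$ the same inequality is trivial, because its right-hand side is negative.

The numbers $c_j$ are deterministic. We have $c_1\le c_3$, because $b_1<b_3$ and $\Lambda_y$ is increasing and convex. Lemma 5.5, applied at time $t$, shows that the probability of the run is at most
$$\tfrac12n^{-m}+4n^2\exp\big(L+b_2\tau+\gamma\Delta_1(y)+(1-\gamma)\Delta_3(y)-\Delta_2(x)\big).\tag{7.1}$$

*Evaluation of the exponent.* On $[\eta_0,\eta_3]$ each error term in (6.1) is $O(\varepsilon\log n)$, both for $x$ and for $y$. Therefore
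$$\Delta_j(x)=b_jA(x)+\frac{\eta_j^2-\eta_{j-1}^2}{8n}+O(b_j\,\varepsilon\log n),$$
and likewise for $y$.

The definition of $\gamma$ says that $\gamma e^{-\theta}+(1-\gamma)e^\theta=1$. Hence the middle terms contribute to the exponent in (7.1) the amount
$$\frac{\eta_2^2-\eta_1^2}{8n}\Big(\gamma e^{-2\theta}+(1-\gamma)e^{2\theta}-1\Big)=\frac{\eta_2^2-\eta_1^2}{8n}\Big(\gamma(e^{-\theta}-1)^2+(1-\gamma)(e^\theta-1)^2\Big).$$
This is $O(b_2\,\eta\theta^2/n)=O(b_2\varepsilon)$. So the exponent equals
$$L-b_2\big[A(x)-A(y)-\tau+O(\varepsilon\log n)\big]\ \le\ L-b_2\,\varepsilon\,(K-C)\log n .$$
Finally, $b_2\varepsilon\ge\eta\theta\varepsilon=c_0e^{-3}$. For large $K$ the second term of (7.1) is therefore at most $\frac12n^{-m}$. ∎

**Remark 7.2.** In the bulk, the parameters balance the three errors $1/(\eta\theta)$, $\eta\theta^2/n$ and $\eta^2/n^2$. Their common value $n^{-4/7}$ is the origin of the exponent $\frac37$.

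### 7.2. Proof of Theorem 2.2

Apply Proposition 7.1, with exponent $m+5$, to all admissible $x,y$ and all admissible $s,t\in\frac1n\mathbb Z$ with $0\le s<2$. There are at most $2n^4$ choices. With probability at least $1-n^{-m}$ none of these runs occurs. The swaps have period $2$, so the restriction $0\le s<2$ can be dropped.

Suppose that a particle goes from $y$ at time $s$ to $x$ at time $t$, with $y<x\le n-1$. Enlarge $(s,t]$ to an interval with endpoints in $\frac1n\mathbb Z$ and length at most $t-s+\frac2n$. This interval contains a run from $y$ to $x$, so
$$A(x)-A(y)\le t-s+\tfrac2n+K\varepsilon(d)\log n .$$
This is the required bound.

If $x=n$, replace $x$ by $n-1$. The cost is $O(n^{-1/2})$, which is admissible because $d=1$. A downward displacement during $(s,t]$ is an upward displacement during $(s+1,t+1]$ by (2.1), and (3.4) transfers the bound. ∎

### 7.3. Return to discrete time

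We have $\sigma_0=X_0$ and $\sigma_k=X_{t_k}$ for $1\le k\le N$. By the Dvoretzky–Kiefer–Wolfowitz inequality,
$$\mathbb P\Big(\max_{1\le k\le N}\Big|t_k-\frac kN\Big|>h\Big)\le2e^{-2Nh^2}.\tag{7.2}$$

### 7.4. Proof of Theorem 1.2

*The phase.* Define the delay of particle $1$ at position $x$ by $\zeta(x)=H_x-A(x)$, and put $\zeta=\zeta(\lfloor n/2\rfloor)$. By Proposition 6.1, the cumulants of $2\sqrt n\,\zeta$ converge to those of the standard normal law. Thus $2\sqrt n\,\zeta$ converges in distribution to $Z$. By (7.2), $\zeta_n-\zeta=O_P(1/n)$.

*The delay is almost constant.* Apply Theorem 2.2 with $m=2$ to particle $1$, at times just before $H_y$ and just before $H_x$. With probability at least $1-n^{-2}$, for all $1\le j\le n/2$ and all $j\le x\le n-j$,
$$\zeta(j)-C\varepsilon(j)\log n\ \le\ \zeta(x)\ \le\ \zeta(n-j)+C\varepsilon(j)\log n .$$
Put $e_x=\zeta(x)-\zeta$. On this event,
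$$\max_{j\le x\le n-j}|e_x|\le\zeta(n-j)-\zeta(j)+2C\varepsilon(j)\log n .$$

By Proposition 6.1, the means of $\zeta(j)$ and $\zeta(n-j)$ are $O((nj)^{-1/2})=O(\varepsilon(j))$. All delays are bounded by $1$ in absolute value, so the exceptional event contributes $O(n^{-2})$ to the expectations. We conclude that
$$\mathbb E\max_{j\le x\le n-j}|e_x|\le C\varepsilon(j)\log n .$$
Take $j=1$ for the first bound below. For the second, multiply by $\sqrt{nj}$ and sum over the powers of two $j\le n/2$:
$$\max_x|e_x|=O_P\Big(\frac{\log n}{\sqrt n}\Big),\qquad\max_x\sqrt{n\,d(x)}\,|e_x|=O_P\big(n^{3/7}\log n\big).\tag{7.3}$$

Set $H_0=0$, $H_n=1$ and $e_0=e_n=-\zeta$. Then $H_x=A(x)+\zeta+e_x$ for all $0\le x\le n$, and (7.3) remains true on this larger range.

*The trajectory.* Let $0\le t\le1$ and $x=X_t(1)$. Then $H_{x-1}\le t\le H_x$, so (3.4) gives
$$|t-\zeta-A(x)|\le|e_{x-1}|+|e_x|+\frac C{\sqrt{n\,d(x)}} .$$
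By (3.5) and (7.3),
$$\sup_{0\le t\le1}|X_t(1)-\Phi(t-\zeta)|=O_P\big(n^{3/7}\log n\big).$$
The function $\Phi$ is $\frac{\pi n}2$-Lipschitz. By (7.2), replacing $t_k$ by $k/N$ and $\zeta$ by $\zeta_n$ therefore costs $O_P(1)$. This proves the uniform estimate.

The functional limit follows from the expansion
$$\Phi(t-\zeta_n)-\Phi(t)=-\frac{\pi n}2\,\zeta_n\sin\pi t+O(n\zeta_n^2)$$
and the symmetry of the normal law. ∎

### 7.5. Proof of Theorem 1.3

By Theorem 2.2 and (7.2), with probability at least $1-n^{-m}$ the speed limit holds and $|t_k-k/N|\le C\sqrt{\log n}/n$ for all $1\le k\le N$. We work on this event.

Put $y=\sigma_j(i)$, $x=\sigma_k(i)$, $\tau=|k-j|/N$ and $d=\min\{d(x),d(y)\}$. Apply the speed limit between the two given times. Then apply it between the later time and the earlier time increased by $1$. Using (2.1) and (3.4), we get
$$|A(x)-A(y)|\le\tau+h,\qquad|A(x)+A(y)-1|\le1-\tau+h,\tag{7.4}$$
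where $h=C\varepsilon(d)\log n$.

*(a)* The inequality defining $\mathcal E_\tau$ can be written as
$$\cos\pi\big(A(x)+A(y)\big)\le\cos\pi\tau\le\cos\pi\big(A(x)-A(y)\big).$$
So $\mathcal E_\tau$ is described exactly by (7.4) with $h=0$.

By symmetry we may assume that $d=d(y)$. For fixed $x$ and $h=0$, the two conditions (7.4) confine $A(y)$ to two intervals. Their intersection
$$\big[\,|A(x)-\tau|,\ \min\{A(x)+\tau,\ 2-A(x)-\tau\}\,\big]$$
is a nonempty subinterval of $[0,1]$. A point within distance $h$ of two intersecting intervals is within distance $h$ of their intersection. Hence there is $y'$ with $(y',x)\in\mathcal E_\tau$ and $|A(y')-A(y)|\le h$. By (3.5),
$$|y'-y|\le C\big(d^{3/7}\log n+\log^2n\big)\le Cn^{3/7}\log n .$$

*(b)* With $y=r$, the inequalities (7.4) give
$$|A(x)-\tau|\le A(r)+h\le\sqrt{r/n}+Cn^{-1/2}\log n .$$
It remains to apply $\Phi$, which is even and $\frac{\pi n}2$-Lipschitz. ∎
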